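\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Order-$v^4$ color-octet matrix elements for $S$-wave quarkonium decays in the refined Gribov-Zwanziger theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the order-$v^4$ color-octet nonrelativistic QCD (NRQCD) matrix elements for $S$-wave quarkonium decays at leading order in the refined Gribov-Zwanziger theory. One of them is a moment of the four-point chromoelectric correlator, which had been left undetermined because of its ultraviolet divergence. We show that this divergence is exactly the operator mixing of NRQCD, provided that the two-point moment ${\cal E}_1$ takes a specific nonzero value, and we obtain the $\overline{\rm MS}$-renormalized four-point moment in closed form. Its contribution to the hadronic $\Upsilon$ width is at most a few percent of the leading-order rate, compared with an earlier estimate of up to 50\%. We also correct the sign of the spin-flip matrix elements previously obtained in this theory.
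\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Correlation functions of the QCD field-strength tensor control the color-octet contributions to heavy quarkonium decays. In nonrelativistic QCD (NRQCD) these contributions are given by matrix elements of four-fermion operators~\cite{BBL}. In strongly coupled potential NRQCD (pNRQCD), each matrix element is a wave function at the origin times a universal moment of a correlator~\cite{BEPSV1,BEPSV}. Decays of $P$-wave states involve the dimensionless moment ${\cal E}_3$. Decays of $S$-wave states through relative order $v^4$, where $v$ is the heavy-quark velocity, involve three octet moments of dimension two: the two-point moments ${\cal B}_1$ and ${\cal E}_1$, and the four-point moment ${\cal E}_3^{(2)}$. For $J/\psi$ and $\Upsilon$ their coefficients are enhanced by $1/\alpha_s$~\cite{Petrelli,BP}. They have become more relevant now that the color-singlet $\Upsilon$ width is known at next-to-next-to-leading order~\cite{Chang}.

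The moment ${\cal E}_3$ has recently been computed in quenched lattice QCD and matched to the $\overline{\rm MS}$ scheme~\cite{Lat26}. That work does not cover the $S$-wave moments. The $S$-wave octet matrix elements have been estimated by velocity scaling~\cite{BP}, by solving evolution equations from an assumed starting scale~\cite{GK,MP}, and in part at weak coupling~\cite{GS}. There is also a lattice NRQCD calculation, whose results have not been converted to a continuum scheme~\cite{BLS}.

The work closest to ours is that of Chung~\cite{Chung}, who proposed computing the moments from the tree-level gluon propagator of the refined Gribov-Zwanziger (RGZ) theory~\cite{Gribov,Zwanziger,RGZ}. This propagator fits lattice data at low momenta~\cite{DOV} and becomes the massless one at high momenta, so the moments are infrared finite. Reference~\cite{Chung} obtained ${\cal E}_3$ and ${\cal B}_1$ in this way, but determined neither of the order-$v^4$ moments. It found that ${\cal E}_1$ vanishes at tree level and estimated ${\cal E}_1=0.01^{+0.13}_{-0.09}$~GeV$^2$. It did not compute ${\cal E}_3^{(2)}$, reporting logarithmic divergences that depend on all three mass parameters of the theory and that it could not remove. The unknown contribution of ${\cal E}_3^{(2)}$ was estimated to be of order one for $J/\psi$ and up to 50\% for $\Upsilon$.

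In this work we determine both moments at their leading order in the RGZ theory. We show that ${\cal E}_3^{(2)}$ has a single logarithmic divergence, proportional to the parameter $m^2$ that multiplies $A^2$ in the action. The NRQCD counterterm removes it for exactly one value of ${\cal E}_1$. This is also the value obtained by subtracting only the perturbative QCD correlator. The results are
\begin{equation}
\label{eq:main}
{\cal E}_1=\frac{3\alpha_sC_F}{2\pi}\,m^2,\quad
{\cal E}_3^{(2)}(\Lambda)=\frac{4\alpha_sB_F}{\pi}\,{\cal E}_1\log\frac{\Lambda}{\Lambda_0},
\end{equation}
where $C_F=(N_c^2-1)/(2N_c)$, $B_F=(N_c^2-4)/(4N_c)$, and $\Lambda$ is the $\overline{\rm MS}$ scale. The scale $\Lambda_0$ is independent of the coupling and is given in closed form in Eq.~(\ref{eq:L0}); numerically $\Lambda_0=1.65\pm0.09$~GeV. To our knowledge this is the first calculation of the renormalized four-point moment. Like the results of Ref.~\cite{Chung}, it is a prediction of the RGZ theory rather than a first-principles QCD result.

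The correlators are set up in Sec.~\ref{sec:corr} and their moments are computed in Sec.~\ref{sec:mom}. Section~\ref{sec:decays} derives the matrix elements, verifies the cancellation of the divergence, and gives the contributions to decay rates. Section~\ref{sec:summary} contains a summary.

\section{QCD Field-Strength Correlators}
\label{sec:corr}

Let $H_0$ be the Hamiltonian of the light fields in the presence of a static singlet or adjoint source at the origin, with $H_0|\Omega\rangle=0$ for the vacuum. Let $E^{ai}$ and $B^{ai}$ be the Hermitian chromoelectric and chromomagnetic fields at the origin. We work in $d=4-2\epsilon$ dimensions and define
\begin{equation}
\label{eq:Cdef}
\langle\Omega|gE^{ai}e^{-\tau H_0}gE^{aj}|\Omega\rangle=(N_c^2-1)\delta^{ij}C_E(\tau),
\end{equation}
and likewise $C_B(\tau)$. These are the usual correlators with a straight adjoint Wilson line of Euclidean length $\tau$. The functions used in Ref.~\cite{Chung} are ${\cal D}_E=-N_cC_FC_E$ and ${\cal D}_B=+N_cC_FC_B$. The signs differ because the Euclidean $G_{0i}$ carries a factor of $i$ relative to $E^i$.

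The tree-level RGZ propagator in Landau gauge is $\delta^{ab}(\delta_{\mu\nu}-k_\mu k_\nu/k^2)D(k^2)$, with~\cite{RGZ,DOV}
\begin{equation}
D(k^2)=\frac{k^2+M^2}{k^4+(M^2+m^2)k^2+\lambda^4}=\sum_\pm\frac{R_\pm}{k^2+\mu_\pm^2}.
\end{equation}
We take $|M^2+m^2|<2\lambda^2$, as found in the lattice fit. Then $\mu_\pm=\lambda e^{\pm i\varphi/2}$ and $R_\pm=(1\pm ir)/2$, where $0<\varphi<\pi$ and
\begin{equation}
\cos\varphi=\frac{M^2+m^2}{2\lambda^2},\qquad r=\frac{M^2-m^2}{2\lambda^2\sin\varphi}.
\end{equation}
It follows that $\sum R_\pm=1$, $\sum R_\pm\mu_\pm^2=m^2$, and
\begin{equation}
\label{eq:X}
X\equiv-\sum_\pm R_\pm\mu_\pm^2\log\frac{\mu_\pm^2}{\lambda^2}=\lambda^2\varphi\,(\sin\varphi+r\cos\varphi).
\end{equation}

Let $\Delta(\tau)$ be the Fourier transform of $D(k^2)$ at distance $\tau$. The $k_\mu k_\nu$ term drops out of the linearized field strengths, and $\partial_i\partial_j\Delta=\delta_{ij}\Delta'/\tau$ on the time axis. The tree-level correlators of Ref.~\cite{Chung} therefore take the form
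\begin{equation}
\label{eq:Ctree}
C_E=\frac{g^2}{\tau}(\tau\Delta')',\qquad C_B=-\frac{2g^2}{\tau}\Delta'.
\end{equation}
We label the massless limit by ``pQCD'' and write $\delta\Delta=\Delta-\Delta_{\rm pQCD}$. In four dimensions $\Delta=\sum R_\pm\mu_\pm K_1(\mu_\pm\tau)/(4\pi^2\tau)$, so that
\begin{equation}
\label{eq:dDelta}
\delta\Delta=\frac{m^2\big[\log(\lambda^2\tau^2e^{2\gamma_{\rm E}}/4)-1\big]-X}{16\pi^2}+O(\tau^2\log\tau).
\end{equation}

The calculation is simplest in terms of
\begin{equation}
\label{eq:F}
F(\tau)=\int_\tau^\infty\! ds\,(s-\tau)C_E(s)=-g^2\tau\int_\tau^\infty\! ds\,\frac{\Delta'(s)}{s},
\end{equation}
which satisfies $F''=C_E$. We write $F=F_{\rm pQCD}+f$. Using $\Delta_{\rm pQCD}=\Gamma(d/2-1)/(4\pi^{d/2}\tau^{d-2})$ and the replacement $g^2\to g^2(\Lambda^2e^{\gamma_{\rm E}}/4\pi)^\epsilon$, we find
\begin{align}
\label{eq:Fp}
F_{\rm pQCD}&=\frac{g^2\,\Gamma(d/2)\,\tau^{2-d}}{2\pi^{d/2}(d-1)}\to\frac{2\alpha_s}{3\pi\tau^2}\,e^{2\epsilon L}\big[1+O(\epsilon^2)\big],\nonumber\\
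L&=\log(\Lambda\tau e^{\gamma_{\rm E}}/2)-\tfrac16 .
\end{align}
In four dimensions the remainder is
\begin{align}
\label{eq:h}
f(\tau)&=\frac{\alpha_s}{3\pi}\sum_\pm R_\pm h_{\mu_\pm}(\tau),\nonumber\\
h_\mu(\tau)&=3\tau\int_\tau^\infty\frac{ds}{s^2}\Big[\mu^2K_2(\mu s)-\frac{2}{s^2}\Big].
\end{align}
Here $h_\mu=-\frac32\mu^2+O(\tau)$ at small $\tau$, and $h_\mu\simeq-2/\tau^2$ at large $\tau$.

We also need the four-point function
\begin{align}
\label{eq:C4def}
C_4(t_1,\tau,t_2)={}&d^{a'b'c}d^{abc}\,\langle\Omega|gE^{a'i}e^{-t_1H_0}gE^{b'i}e^{-\tau H_0}\nonumber\\
&\times gE^{aj}e^{-t_2H_0}gE^{bj}|\Omega\rangle .
\end{align}
At its leading order $g^4$ it is a sum of three Wick contractions. The one that joins the first two fields vanishes because $d^{aac}=0$. With $d^{abc}d^{abc}=8N_cC_FB_F$, the other two give
\begin{align}
\label{eq:C4}
C_4={}&8N_cC_FB_F(d-1)\big[C_E(t_1+\tau+t_2)C_E(\tau)\nonumber\\
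&+C_E(t_1+\tau)C_E(\tau+t_2)\big]+O(g^6).
\end{align}

\section{Moments of field-strength correlators}
\label{sec:mom}

The moments of Ref.~\cite{BEPSV} are integrals over Minkowski time. Rotating $t=-i\tau$ in $\int dt\,t^n$ gives a factor $(-i)^{n+1}$, for magnetic and electric fields alike. Hence
\begin{subequations}
\label{eq:moments}
\begin{align}
{\cal E}_3&=(d-1)C_F\int_0^\infty d\tau\,\tau^3C_E,\\
{\cal E}_1&=-(d-1)C_F\int_0^\infty d\tau\,\tau\,C_E,\\
{\cal B}_1&=-3C_F\int_0^\infty d\tau\,\tau\,C_B,\\
{\cal E}_3^{(2)}&=-\frac{1}{8N_c}\int_0^\infty dt_1\,dt_2\,d\tau\,\tau^3C_4,
\end{align}
\end{subequations}
where ${\cal B}_1$ is written for $d=4$. We confirm the signs and normalizations in Sec.~\ref{sec:decays}. Our ${\cal E}_3$ and ${\cal E}_1$ agree with the definitions in Ref.~\cite{Chung}, while our ${\cal B}_1$ has the opposite sign.

The NRQCD short-distance coefficients are computed in massless perturbation theory. We therefore continue only the massless part of a correlator to $d$ dimensions, where its moments are scaleless, and keep the remainder in four dimensions. For the two-point moments this is the procedure of Ref.~\cite{Lat26}, which uses massless perturbation theory below a time $t_*$ and the nonperturbative correlator above it, taken in the limit $t_*\to0$. Section~\ref{sec:decays} shows that NRQCD factorization requires the resulting value of ${\cal E}_1$.

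\subsection{\boldmath Two-point moments ${\cal E}_1$ and ${\cal B}_1$}

The operator in Eq.~(\ref{eq:Ctree}) annihilates $\log\tau$. Thus $C_E-C_E^{\rm pQCD}$ is $O(\log\tau)$ at small $\tau$ and $O(\tau^{-4})$ at large $\tau$, and its first moment converges absolutely:
\begin{equation}
f(0)=\int_0^\infty d\tau\,g^2(\tau\,\delta\Delta')'=-\frac{g^2m^2}{8\pi^2}.
\end{equation}
Since ${\cal E}_1=-(d-1)C_Ff(0)$, we obtain
\begin{equation}
\label{eq:E1}
{\cal E}_1=\frac{3g^2C_F}{8\pi^2}\,m^2 .
\end{equation}

Reference~\cite{Chung} found zero because it also continued the mass-dependent part to $d$ dimensions. The term $-m^2/k^4$ in $D(k^2)$ then adds
\begin{equation}
\label{eq:contact}
\epsilon\,\frac{g^2m^2}{4\pi^2}\,\tau^{-2+2\epsilon}\big[1+O(\epsilon)\big]
\end{equation}
to $C_E$. This vanishes at every $\tau>0$ as $\epsilon\to0$, but its first moment over any interval $[0,\tau_0]$ tends to $g^2m^2/(8\pi^2)$. The zero is therefore a cancellation between Eq.~(\ref{eq:E1}) and a contact term. The operator-product expansion in QCD has no such term, because there is no local gauge-invariant operator of dimension two~\cite{BCK}.

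The magnetic moment remains logarithmically divergent after the subtraction, as found in Ref.~\cite{Chung}. Restricting the subtracted integral to $\tau>\tau_0=2e^{-\gamma_{\rm E}}/\Lambda_B$ gives
\begin{equation}
\label{eq:B1}
{\cal B}_1=-6g^2C_F\,\delta\Delta(\tau_0)\simeq{\cal E}_1\Big[\log\frac{\Lambda_B^2}{\lambda^2}+1+\frac{X}{m^2}\Big]
\end{equation}
for small $\tau_0$. This logarithm has no NRQCD counterterm. Reference~\cite{Chung} fixed it using the effective potential for the $A^2$ condensate~\cite{Verschelde}, and its result reads ${\cal B}_1=-1.03^{+0.12}_{-0.15}$~GeV$^2$ with the sign of Eq.~(\ref{eq:moments}). We do not improve on its magnitude.

\subsection{\boldmath Four-point moment ${\cal E}_3^{(2)}$}

Integrating the bracket in Eq.~(\ref{eq:C4}) over $t_1$ and $t_2$ gives $FF''+F'^2=\frac12(F^2)''$. We then integrate by parts twice in $\tau$. The boundary terms at $\tau=0$ are powers of $\tau$ that vanish in dimensional regularization, and we obtain
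\begin{equation}
\label{eq:J}
{\cal E}_3^{(2)}=-3(d-1)C_FB_F\int_0^\infty d\tau\,\tau F(\tau)^2 .
\end{equation}
We now insert $F=F_{\rm pQCD}+f$. The integral of $\tau F_{\rm pQCD}^2$ is scaleless, and that of $\tau f^2$ converges. For the cross term we use $e^{2\epsilon L}/\tau=(e^{2\epsilon L})'/(2\epsilon)$ and integrate by parts:
\begin{equation}
2\int_0^\infty\! d\tau\,\tau F_{\rm pQCD}f=\frac{2\alpha_s}{3\pi}\bigg[\frac{f(0)}{\epsilon}-2\int_0^\infty\! d\tau\,Lf'\bigg]+O(\epsilon).
\end{equation}
The bare moment is therefore
\begin{equation}
\label{eq:pole}
{\cal E}_3^{(2)}=\frac{2\alpha_sB_F}{\pi\epsilon}\,{\cal E}_1+{\cal E}_3^{(2)}(\Lambda)+O(\epsilon),
\end{equation}
where ${\cal E}_1=-(d-1)C_Ff(0)$ is the $d$-dimensional moment and
\begin{equation}
\label{eq:ren}
{\cal E}_3^{(2)}(\Lambda)=-9C_FB_F\int_0^\infty d\tau\Big[\tau f^2-\frac{4\alpha_s}{3\pi}Lf'\Big].
\end{equation}
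Adding to $f$ an $O(\epsilon)$ term that is regular at $\tau=0$ changes the bare moment and the pole term equally, so Eq.~(\ref{eq:ren}) is unaffected.

The only logarithmic divergence is proportional to $f(0)$, and hence to $m^2$. This remains true if the whole RGZ propagator is continued to $d$ dimensions. In that case $f(0)$ is multiplied by $\tau^{2\epsilon}$ at short distances, which only halves the residue of the pole. We thus do not find the dependence on $M$ and $\lambda$ reported in Ref.~\cite{Chung}. That reference gives no details, so we cannot trace the difference.

To evaluate Eq.~(\ref{eq:ren}) we use the Mellin transform. Interchanging the integrations in Eq.~(\ref{eq:h}) and using the standard transform of $K_2$, we obtain, for $0<{\rm Re}\,z<2$ and ${\rm Re}\,\mu>0$,
\begin{align}
\label{eq:mellin}
\tilde h_\mu(z)&=\int_0^\infty d\tau\,\tau^{z-1}h_\mu\nonumber\\
&=\frac{3\cdot2^{z-2}\mu^{2-z}}{z+1}\,\Gamma\Big(\frac z2-1\Big)\Gamma\Big(\frac z2+1\Big).
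\end{align}
Near $z=0$ this is $-\frac32\mu^2[1/z+\log(2/\mu)-\gamma_{\rm E}-\frac12]+O(z)$. Integration by parts gives $\tilde h_\mu=h_\mu(0)/z-\int d\tau\,h_\mu'\log\tau+O(z)$. Comparing the two expansions,
\begin{equation}
\label{eq:cross}
\int_0^\infty d\tau\,Lh_\mu'=\frac{3\mu^2}{4}\Big[\log\frac{\Lambda^2}{\mu^2}-\frac43\Big].
\end{equation}

For the quadratic term we apply Parseval's formula on the line $z=1+iy$. By the reflection formula, the four Gamma functions in $\tilde h_a(z)\tilde h_b(2-z)$ combine to $\pi^2/\cosh^2(\pi y/2)$. For $a/b=e^{i\theta}$ with $|\theta|<\pi$ we find
\begin{align}
\label{eq:parseval}
\int_0^\infty d\tau\,\tau\,h_ah_b&=\frac98\,ab\,W(\theta),\nonumber\\
W(\theta)&=\pi\int_{-\infty}^\infty\frac{dy\,\cosh\theta y}{(4+y^2)\cosh^2(\pi y/2)} .
\end{align}
Differentiating under the integral sign gives $W''+4W=4\theta/\sin\theta$ and $W'(0)=0$. To find $W(0)$ we close the contour in the upper half plane. The pole at $y=2i$ contributes $\pi^2/2$. The double poles at $y=in$, with $n$ odd and positive, contribute the telescoping sum $-2\sum_n[(n-2)^{-2}-(n+2)^{-2}]=-4$. The solution with $W(0)=\pi^2/2-4$ is
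\begin{align}
\label{eq:W}
W(\theta)={}&\frac{\pi^2}{2}\cos2\theta+4\theta\sin\theta-4\cos\theta\nonumber\\
&+2\sin2\theta\int_0^\theta\frac{t\,dt}{\sin t}.
\end{align}

Summing over the two poles gives $\int d\tau\,\tau f^2=3Y(\alpha_s/3\pi)^2$, where
\begin{align}
\label{eq:Y}
Y=\frac{3\lambda^2}{16}\Big\{&(1+r^2)W(\varphi)\nonumber\\
&+\big[(1-r^2)\cos\varphi-2r\sin\varphi\big]W(0)\Big\}.
\end{align}
Combining this with Eqs.~(\ref{eq:X}), (\ref{eq:ren}), and (\ref{eq:cross}), we arrive at
\begin{equation}
\label{eq:E32}
{\cal E}_3^{(2)}(\Lambda)=\frac{3\alpha_s^2C_FB_F}{\pi^2}\Big[m^2\Big(\log\frac{\Lambda^2}{\lambda^2}-\frac43\Big)+X-Y\Big].
\end{equation}
For $m^2\neq0$ this is Eq.~(\ref{eq:main}), with
\begin{equation}
\label{eq:L0}
\Lambda_0=\lambda\exp\Big(\frac23+\frac{Y-X}{2m^2}\Big).
\end{equation}

We have made two checks. First, the moment $i{\cal E}_2=-6C_F\int d\tau f$ follows from Eq.~(\ref{eq:mellin}) at $z=1$. The result, $3g^2C_F\sum R_\pm\mu_\pm/(8\pi)$, agrees with Ref.~\cite{Chung}. Second, for $\mu=1$ one has $2/\tau^2+h_1=K_2-\tau K_1+\tau\int_\tau^\infty K_0$. Integrating the Bessel functions directly gives, as $\tau_0\to0$,
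\begin{equation*}
\int_{\tau_0}^\infty\! d\tau\,\tau\Big(\frac{2}{\tau^2}+h_1\Big)^2\simeq\frac{2}{\tau_0^2}+6\log\frac{\tau_0e^{\gamma_{\rm E}}}{2}+\frac{9\pi^2}{16}-\frac32,
\end{equation*}
in agreement with Eqs.~(\ref{eq:cross}) and (\ref{eq:parseval}).

\subsection{Numerical results}

We use the same parameters as Ref.~\cite{Chung}: $M^2=2.15\pm0.13$~GeV$^2$, $m^2=-1.81\pm0.14$~GeV$^2$, and $\lambda^4=0.26$~GeV$^4$~\cite{DOV}. They give $\varphi=1.2309$, $r=4.119$, $W(\varphi)=1.1640$, $X=1.454$~GeV$^2$, and $Y=0.829$~GeV$^2$, so that
\begin{equation}
\label{eq:L0num}
\Lambda_0=1.65\pm0.09~{\rm GeV}.
\end{equation}
The uncertainty comes from varying the fitted quantities $M^2$ and $M^2+m^2$ by $0.13$ and $0.05$~GeV$^2$. These shift $\Lambda_0$ by about $0.06$ and $0.07$~GeV, respectively.

The coupling is ambiguous at tree level, and we consider two choices. Set~I is $g^2=1$, as in Ref.~\cite{Chung}. For set~II we fix $g^2$ from the lattice result ${\cal E}_3(1.17~{\rm GeV})=2.3\pm0.63$~\cite{Lat26}, whose errors we have added in quadrature. In our notation the RGZ expression of Ref.~\cite{Chung} is
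\begin{equation}
{\cal E}_3(\Lambda)=\frac{3g^2C_F}{2\pi^2}\Big[\log\frac{\Lambda^2}{\lambda^2}+r\varphi-\frac23\Big],
\end{equation}
which gives $g^2=2.1\pm0.6$. The ratio
\begin{equation}
\label{eq:ratio}
\frac{{\cal E}_1}{{\cal E}_3(1.17~{\rm GeV})}=-0.084\pm0.001~{\rm GeV}^2
\end{equation}
is independent of the coupling and barely changes under the two parameter variations. The moments are
\begin{subequations}
\label{eq:numbers}
\begin{align}
\text{I:}\quad{\cal E}_1&=-0.092\pm0.007~{\rm GeV}^2,\nonumber\\
{\cal E}_3^{(2)}(\Lambda)&=-(3.9\pm0.3)\times10^{-3}\log\frac{\Lambda}{\Lambda_0}~{\rm GeV}^2,\\
\text{II:}\quad{\cal E}_1&=-0.19\pm0.05~{\rm GeV}^2,\nonumber\\
{\cal E}_3^{(2)}(\Lambda)&=-(17\pm9)\times10^{-3}\log\frac{\Lambda}{\Lambda_0}~{\rm GeV}^2 .
\end{align}
\end{subequations}
All errors here are parametric. The estimate $0.01^{+0.13}_{-0.09}$~GeV$^2$ in Ref.~\cite{Chung} refers to a contribution to ${\cal E}_1$ that starts at order $\alpha_s^2$ and is additional to Eq.~(\ref{eq:E1}). Its uncertainty is comparable to our leading-order values.

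\section{Quarkonium Decays}
\label{sec:decays}

The relations between the moments and the matrix elements are due to Ref.~\cite{BEPSV}. We rederive them briefly, because we need their signs and their dependence on $d$. As in that work, we assume that the binding energy is small compared with the gluonic excitation energies, and we keep the leading order in $1/m_Q$.

Let $\Psi(\bm r)$ be the wave function of the pair, with both quarks parallel transported to their midpoint. It is a color matrix whose entries are states of the light fields. With the spin projections understood, the $S$-wave singlet and octet matrix elements are $2\|{\rm Tr}\,\Psi(0)\|^2$ and $2\sum_c\|{\rm Tr}\,T^c\Psi(0)\|^2$. For $P$-wave operators, $\Psi$ is replaced by $\bm\nabla\Psi$.

In the static limit the dipole interaction acts on $\Psi$ as $-\frac12r^igE^{ai}\{T^a,\Psi\}$. The quadrupole interaction annihilates a color singlet, and the static potentials are scaleless at $r=0$~\cite{BEPSV}. With $G=(1-|\Omega\rangle\langle\Omega|)/H_0$, the static ground state is, up to normalization,
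\begin{align}
|\bm r\rangle=\Big[&1+r^iG\,gE^{ai}T^a\nonumber\\
&+\tfrac12r^ir^jG\,gE^{ai}G\,gE^{bj}\{T^a,T^b\}+O(r^3)\Big]|\Omega\rangle .
\end{align}
We multiply this by an $S$-wave function $\psi(r)$ and treat the kinetic term $-\bm\nabla^2/m_Q$ and the chromomagnetic term as first-order perturbations. Omitting a common factor $\psi(0)/\sqrt{N_c}$, we obtain
\begin{align}
\label{eq:state}
\nabla^i\Psi(0)={}&G\,gE^{ai}T^a|\Omega\rangle,\nonumber\\
\Psi(0)={}&\Big[1+\frac{c_F}{2m_Q}(\sigma_1-\sigma_2)^iG\,gB^{ai}T^a\nonumber\\
&+\frac{1}{m_Q}G^2gE^{ai}G\,gE^{bi}\{T^a,T^b\}\Big]|\Omega\rangle,
\end{align}
where $c_F=1+O(\alpha_s)$.

The norms follow from ${\rm Tr}\,T^c\{T^a,T^b\}=d^{abc}/2$ and, on excited states, $G^{n+1}=\int_0^\infty d\tau\,\tau^ne^{-\tau H_0}/n!$. For a spin-triplet state $V$, writing $\langle{\cal O}_1\rangle=\langle{\cal O}_1(^3S_1)\rangle_V$, we find
\begin{subequations}
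\label{eq:MEs}
\begin{align}
\rho_B&\equiv\frac{\langle{\cal O}_8(^1S_0)\rangle_V}{\langle{\cal O}_1\rangle}=-\frac{c_F^2{\cal B}_1}{6N_cm_Q^2},\\
\rho_P&\equiv\frac{\sum_J\langle{\cal O}_8(^3P_J)\rangle_V}{m_Q^2\langle{\cal O}_1\rangle}=-\frac{{\cal E}_1}{2N_cm_Q^2},\\
\rho_S&\equiv\frac{\langle{\cal O}_8(^3S_1)\rangle_V}{\langle{\cal O}_1\rangle}=-\frac{{\cal E}_3^{(2)}}{3N_cm_Q^2}.
\end{align}
\end{subequations}
The last two relations hold for any $d$. In four dimensions each $J$ contributes a fraction $(2J+1)/9$ of $\rho_P$. For $\eta_Q$, the ratios for ${\cal O}_8(^3S_1)$, ${\cal O}_8(^1P_1)/m_Q^2$, and ${\cal O}_8(^1S_0)$ are $3\rho_B$, $\rho_P$, and $\rho_S$.

Before subtraction all three ratios are squared norms, and Eqs.~(\ref{eq:moments}) and (\ref{eq:MEs}) make them positive. Reference~\cite{Chung} uses the first relation with the opposite sign of ${\cal B}_1$, which would give a negative probability even in massless perturbation theory with a cutoff. The values of $\langle{\cal O}_8(^3S_1)\rangle_{\eta_Q}$ and $\langle{\cal O}_8(^1S_0)\rangle_V$ listed there should therefore be positive. With its magnitude for ${\cal B}_1$, one has $3\rho_B=+0.10$ for charmonium and $+0.008$ for bottomonium.

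We now verify the renormalization. At order $\alpha_s$ the $\overline{\rm MS}$ operator is~\cite{BBL,Petrelli,MP}
\begin{align}
\label{eq:ct}
{\cal O}_8^{(\Lambda)}(^3S_1)={}&{\cal O}_8(^3S_1)-\frac{4\alpha_s}{3\pi m_Q^2\epsilon}\sum_J\Big[B_F{\cal O}_8(^3P_J)\nonumber\\
&+\frac{C_F}{2N_c}{\cal O}_1(^3P_J)\Big]+\cdots,
\end{align}
where the omitted terms are $S$-wave octet operators with two derivatives. In the state $V$, those operators and ${\cal O}_1(^3P_J)$ are of higher order in $1/m_Q$. The counterterm is then $-4\alpha_sB_F\rho_P/(3\pi\epsilon)$. On the other hand, Eqs.~(\ref{eq:pole}) and (\ref{eq:MEs}) give the pole $+4\alpha_sB_F\rho_P/(3\pi\epsilon)$ in $\rho_S$. The two cancel, with no finite remainder beyond Eq.~(\ref{eq:ren}), and
\begin{equation}
\label{eq:rhoS}
\rho_S^{(\Lambda)}=\frac{8\alpha_sB_F}{3\pi}\,\rho_P\log\frac{\Lambda}{\Lambda_0}.
\end{equation}
The coefficient of the logarithm is the known anomalous dimension, which checks Eq.~(\ref{eq:J}). The new information is in $\rho_P$ and in $\Lambda_0$. Estimates based on evolution equations~\cite{GK,MP} have to assume the scale at which a matrix element vanishes, whereas here it is calculated.

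The same argument fixes the contact term in ${\cal E}_1$. A contact term in $C_E$ does not change $F(\tau)$ for $\tau>0$, so it does not change the coefficient of the logarithmic divergence in Eq.~(\ref{eq:J}). It does shift ${\cal E}_1$, and with it the counterterm. Equation~(\ref{eq:E1}) is thus the only value for which the divergence cancels. In particular, with ${\cal E}_1=0$ and $m^2\ne0$, the four-point moment cannot be renormalized within NRQCD.

Equation~(\ref{eq:state}) also contains a color-singlet component with two gluons. It contributes to $\langle{\cal O}_1\rangle$, but not to the matrix element $\langle{\cal O}_{\rm EM}\rangle$ for electromagnetic decays, which projects on the vacuum. Its color factor is $\delta^{ab}\delta^{ab}$ in place of $d^{abc}d^{abc}/4$, and the projector in $G$ removes the contraction of the first two fields. The correction to vacuum saturation is therefore
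\begin{equation}
\label{eq:VS}
\langle{\cal O}_1\rangle/\langle{\cal O}_{\rm EM}\rangle=1+\rho_S/B_F .
\end{equation}

We turn to the decay rates. The tree-level coefficients $2\,{\rm Im}f$ are $20(\pi^2-9)\alpha_s^3/243$ for ${}^3S_1^{[1]}$. They are $\pi\alpha_s^2$ times $n_f/3$, $2B_F$, $6B_F$, and $8B_F/5$ for ${}^3S_1^{[8]}$, ${}^1S_0^{[8]}$, ${}^3P_0^{[8]}$, and ${}^3P_2^{[8]}$~\cite{Petrelli,BP}. Relative to the leading-order width of $V$ into light hadrons, the order-$v^4$ octet contributions are
\begin{equation}
\delta_P=9.06\,\frac{\pi}{\alpha_s}\,\rho_P,\qquad\delta_S=4.66\,n_f\frac{\pi}{\alpha_s}\,\rho_S .
\end{equation}
For $\eta_Q$, the ${}^1P_1^{[8]}$ and ${}^1S_0^{[8]}$ coefficients are $9/8$ and $15/8$ times the singlet one~\cite{BP}. Together with Eq.~(\ref{eq:VS}), they change the ratio of the hadronic to the two-photon width by the relative amount
\begin{equation}
\delta_\eta=\tfrac98\rho_P+\big(\tfrac{15}{8}+\tfrac{12}{5}\big)\rho_S .
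\end{equation}

\begin{table}
\caption{\label{tab}Central values at $\Lambda=m_Q$. The lattice error on ${\cal E}_3$ gives set~II uncertainties of 27\% in $\rho_P$ and 55\% in $\rho_S$. Higher orders in $\alpha_s$ and $1/m_Q$ are not included.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{charmonium}&\multicolumn{2}{c}{bottomonium}\\
&I&II&I&II\\\hline
$10^3\rho_P$&8.8&19&0.68&1.4\\
$10^5\rho_S$&$-5.7$&$-25$&2.0&8.9\\
$\delta_P$ (\%)&72&151&8.8&18\\
$\delta_S$ (\%)&$-0.7$&$-3.1$&0.5&2.4\\
$\delta_\eta$ (\%)&1.0&2.0&0.09&0.20
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results, which do not depend on the radial excitation. We follow Ref.~\cite{Chung} in taking $m_c=1.316$~GeV and $m_b=4.743$~GeV. In the short-distance coefficients we use $(\alpha_s,n_f)=(0.35,3)$ for charmonium and $(0.22,4)$ for bottomonium.

The ${}^3S_1^{[8]}$ contribution is much smaller than the velocity-scaling estimates quoted in Sec.~\ref{sec:intro}. To test its stability, we replace the explicit coupling in Eq.~(\ref{eq:rhoS}) by $\alpha_s(m_Q)$ and vary $\Lambda$ from $m_Q$ to $2m_Q$. Set~II then gives $\delta_S$ between 3\% and 5\% for $\Upsilon$, and between $-7$\% and $+13$\% for $J/\psi$.

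For bottomonium, the lattice NRQCD calculation of Ref.~\cite{BLS} found $\rho_S=(6\text{--}8)\times10^{-5}$ with a cutoff near $m_b$, while velocity scaling gives $1.7\times10^{-3}$. Our values, $2\times10^{-5}$ and $9\times10^{-5}$, show a similar suppression. Since the schemes differ, only the orders of magnitude should be compared.

The ${}^3P_J^{[8]}$ contribution is positive because $m^2<0$, and it is the larger of the two order-$v^4$ terms. With the corrected sign of ${\cal B}_1$, it adds to the spin-flip contribution. The large cancellation between octet channels considered in Ref.~\cite{Chung} therefore does not occur at this order. For $J/\psi$ these terms are as large as the leading one, so they do not give a reliable prediction of its hadronic width.

\section{Summary and Discussion}
\label{sec:summary}

We have completed the leading-order RGZ calculation of the order-$v^4$ color-octet matrix elements for $S$-wave quarkonium decays. The four-point moment reduces to the single integral in Eq.~(\ref{eq:J}), and its logarithmic divergence is removed by the standard NRQCD counterterm. This cancellation fixes ${\cal E}_1$ to the nonzero value in Eq.~(\ref{eq:E1}). The renormalized four-point moment is given by Eq.~(\ref{eq:E32}), and it also determines the correction to vacuum saturation in Eq.~(\ref{eq:VS}). The scale $\Lambda_0$ and the ratio ${\cal E}_1/{\cal E}_3$ do not depend on the coupling. They allow the lattice determination of the $P$-wave moment~\cite{Lat26} to be carried over to $S$-wave decays within the RGZ theory.

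Several limitations remain. We have not improved on the lattice value of ${\cal E}_3$. For ${\cal B}_1$ we have corrected the sign, but its magnitude still depends on how the logarithm in Eq.~(\ref{eq:B1}) is cut off. The order-$\alpha_s^2$ correction to ${\cal E}_1$ may be as large as the leading term, so the sign of ${\cal E}_1$ in QCD itself is not established. Connected contributions to the four-point function, which start at order $g^6$, are also omitted.

The first moment of the correlator measured in Ref.~\cite{Lat26} would test Eq.~(\ref{eq:ratio}) directly. The same data could be inserted in Eq.~(\ref{eq:ren}), which uses only the Wick factorization of Eq.~(\ref{eq:C4}) and the short-distance form $F=F_{\rm pQCD}+f(0)+O(\tau)$. Both steps would require the radiative corrections to the perturbative correlator~\cite{EJ,BCK} to be subtracted consistently.

\end{document}
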